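\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lesseq}{\preccurlyeq}
\DeclareMathOperator{\mcg}{Map}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gr}{Gr}

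\title{Higher finiteness properties of big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mann and Rafi classified the tame surfaces of infinite type whose mapping class groups have a coarsely bounded generating set (the analog of finite generation). We show that these groups satisfy the analog of property $F_\infty$: for every $n$, they act continuously, coarsely properly and coboundedly on an $n$-connected complex.

We also show that tameness cannot be dropped. Using Ketonen's theorem on countable Boolean algebras, we construct a surface whose mapping class group has a coarsely bounded generating set, but has no presentation on such a set with relators of bounded length.
\end{abstract}

\maketitle

\section{Introduction}

The mapping class group of a surface of infinite type is a Polish group that is not locally compact. Its large scale geometry can nonetheless be studied with Rosendal's theory \cite{Ros}, in which compact sets are replaced by \emph{coarsely bounded} (CB) sets, those that have finite diameter for each compatible left-invariant metric. Mann and Rafi \cite{MR} determined which big mapping class groups have a CB neighborhood of the identity. For \emph{tame} surfaces they also determined which are generated by a CB set, and so have a quasi-isometry type.

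For discrete groups, finite generation is only the first of the finiteness properties $F_1,F_2,\dots$, and mapping class groups of finite type have all of them. In this paper we extend the classification of Mann and Rafi to the whole sequence.

\begin{definition}\label{def:Fn}
Let a Polish group $G$ act on a connected CW complex $X$, permuting the cells. Let $d$ be the path metric on the $1$-skeleton and let $x_0$ be a vertex. The action is \emph{geometric} if
\begin{enumerate}
\item cell stabilizers are open,
\item for some $r$, each vertex is within distance $r$ of $Gx_0$, and each cell lies in a subcomplex whose vertex set has diameter at most $r$, and
\item for every $R$, the set $\{g : d(x_0,gx_0)\le R\}$ is CB.
\end{enumerate}
The group $G$ has \emph{type $F_n$} if it acts geometrically on an $(n-1)$-connected complex, and \emph{type $F_\infty$} if it has type $F_n$ for all $n$.
\end{definition}

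For countable discrete groups these are the usual properties, by Brown's criterion \cite{Brown}. By Rosendal's \v{S}varc--Milnor lemma \cite{Ros}, a group with a geometric action is CB generated and quasi-isometric to the $1$-skeleton. For mapping class groups, type $F_1$ is equivalent to CB generation \cite{BDHL}. A group of type $F_2$ is \emph{CB presented}: it has a presentation with a CB generating set and relators of bounded length (see Section \ref{sec:example}).

\subsection{Main results}
Throughout, $\Sigma$ is a connected, oriented surface of infinite type without boundary, $E$ is its space of ends, and $G=\mcg(\Sigma)$. Homeomorphisms between subsets of end spaces are required to preserve the nonplanar ends.

\subsection*{Tame surfaces}
Following \cite{MR}, write $y\lesseq z$ if each neighborhood of the end $z$ contains a copy of some neighborhood of $y$. An end is \emph{maximal} if it is maximal for this preorder. It is \emph{stable} if it has a clopen neighborhood that embeds as a clopen set in each smaller neighborhood. We say that a stable end $z$ \emph{absorbs} an end $y$ if $z$ is an accumulation point of the orbit $Gy$.

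\begin{definition}\label{def:tame}
The surface $\Sigma$ is \emph{tame} if its maximal ends are stable and the following holds. Whenever an end $y$ is absorbed by maximal ends $x$ and $x'$, possibly equal, there is a stable end $z$ with $y\lesseq z$ that is absorbed by both $x$ and $x'$.
\end{definition}

This is the form in which tameness is used in \cite[Section 6]{MR}. There the ends shared by two maximal ends are represented in a clopen set $W_{A,B}$ whose maximal points are required to be stable (see also \cite[Section 2]{HKR}), and one of these points serves as $z$. Definition \ref{def:tame} also holds for every surface all of whose ends are stable.

\subsection*{Key tool: escorts}
A surface may have infinitely many types of ends. The following condition says that finitely many types suffice to carry all the others around the surface.

\begin{definition}\label{def:escort}
Let $Z$ be a finite set of stable ends, in distinct orbits, that meets the orbit of each maximal end. For $y\in E-GZ$, let $\Gamma(y)$ be the graph whose vertices are the $z\in Z$ that absorb $y$, two being adjacent if one absorbs the other. We call $Z$ an \emph{escort set} if each $\Gamma(y)$ is connected and has a vertex whose orbit is infinite.
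\end{definition}

\begin{theorem}[\textbf{Classification of mapping class groups of type $F_\infty$}]\label{thm:main}
Let $\Sigma$ be a tame surface whose mapping class group is locally CB but not CB. The following are equivalent.
\begin{enumerate}
\item $\mcg(\Sigma)$ is CB generated.
\item $\Sigma$ has an escort set.
\item $\mcg(\Sigma)$ has type $F_\infty$.
\end{enumerate}
The implication $(2)\Rightarrow(3)$ holds without tameness.
\end{theorem}

A CB group acts geometrically on a point, and a CB generated Polish group is locally CB \cite{Ros}. So every CB generated mapping class group of a tame surface has type $F_\infty$. In particular, the conditions of \cite[Theorem 1.6]{MR}, that $E$ have finite rank and not be of limit type, give type $F_\infty$ in place of type $F_1$.

\subsection*{Special case: $E$ countable, genus zero}
Here $E\cong\omega^\alpha n+1$ and all ends are stable. Theorem \ref{thm:main} and \cite[Theorem 1.5]{MR} show that $\mcg(\Sigma)$ has type $F_\infty$ if and only if $n=1$ or $\alpha$ is a successor. When $\alpha=\beta+1$, an end of rank $\alpha$ and an end of rank $\beta$ form an escort set.

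\subsection*{The general case}
There are CB generated mapping class groups of surfaces that are not tame \cite{JM}, and one would like to remove tameness from the implication $(1)\Rightarrow(3)$. This is impossible, already for $F_2$.

\begin{theorem}[\textbf{CB generated does not imply CB presented}]\label{thm:example}
There is a surface whose mapping class group is CB generated but not CB presented. In particular, this group has type $F_1$ but not type $F_2$.
\end{theorem}

\subsection*{Earlier work}
One-dimensional geometric models for big mapping class groups were built by Schaffer-Cohen \cite{SC} and Kopreski--Shaji \cite{KS}; see \cite{BDHL} for the general framework. The equivalence of (1) and (2) is a variant of the criterion in \cite{MR}, and the substance of Theorem \ref{thm:main} is (3). Filtering a contractible poset of subsurfaces and studying its descending links is the method of Brown \cite{Brown}, as used for the countable asymptotically rigid mapping class groups in \cite{GLU,ABFPW}. Our links are controlled by theorems of Hatcher--Wahl \cite{HW} and Hatcher--Vogtmann \cite{HV}. The additional difficulty here is that the poset may have infinitely many orbits in each level of the filtration. Escorts show that the resulting action is coarsely proper all the same.

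\subsection*{Outline}
\begin{itemize}
\item Section \ref{sec:escorts} produces an escort set from a CB generating set.
\item Section \ref{sec:poset} constructs highly connected posets of subsurfaces of bounded complexity.
\item Section \ref{sec:action} turns these into geometric actions and proves Theorem \ref{thm:main}.
\item Section \ref{sec:example} proves Theorem \ref{thm:example} and lists two problems that we leave open.
\end{itemize}

\section{Stable ends and escort sets}\label{sec:escorts}

In this section we collect what we need from \cite{MR} and prove that (1) implies (2) in Theorem \ref{thm:main}.

\begin{convention}
Neighborhoods in $E$ are clopen, and $U+W$ denotes disjoint union. For a compact subsurface $S$, let $\calV_S$ be the group of mapping classes that are the identity on $S$. These groups form a basis of identity neighborhoods.
\end{convention}

We use Rosendal's criterion \cite{Ros}: a set is CB if and only if, for each identity neighborhood $\calV$, it lies in $(\calF\calV)^k$ for some finite $\calF$ and some $k$. Finite unions and products of CB sets are CB. We also use the classification of surfaces \cite{Richards}: a connected oriented surface with compact boundary is determined by its genus, its number of boundary circles and its end space, and homeomorphisms of end spaces are induced by homeomorphisms of surfaces. In particular, if two distinct ends are locally homeomorphic, then some element of $G$ exchanges them and fixes all ends outside small neighborhoods of the two.

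\subsection{Absorption}
Let $z$ be a stable end, with stable neighborhood $U_z$. Smaller neighborhoods of $z$ are again stable. By \cite[Lemma 4.17]{MR}, the ends $z'$ with $z\lesseq z'\lesseq z$ form the orbit $Gz$, and all their stable neighborhoods are homeomorphic as pointed spaces.

We say that $z$ \emph{absorbs} a clopen set $W$ if $W$ is homeomorphic to a compact open subset of $U_z-\{z\}$. In that case there are disjoint copies of $W$ converging to $z$, and shifting them gives
\[
U_z+W\cong U_z,
\]
as in \cite[Lemma 4.18]{MR}. The following facts are immediate.
\begin{itemize}
\item The sets absorbed by $z$ are closed under finite sums and clopen subsets.
\item The end $z$ absorbs an end $y$ if and only if it absorbs a neighborhood of $y$. An absorbed end has infinite orbit.
\item We have $y\lesseq z$ if and only if $z$ absorbs $y$ or $y\in Gz$.
\item If $z$ absorbs a stable end $z'$, then it absorbs $U_{z'}$, and hence everything that $z'$ absorbs.
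\end{itemize}

\begin{proposition}[Mann--Rafi]\label{prop:MR}
Suppose that $G$ is locally CB but not CB.
\begin{enumerate}[label=(\alph*)]
\item The maximal ends are stable and form finitely many orbits, each finite or a Cantor set. Every end with finite orbit is maximal, and every other end is absorbed by a maximal end.
\item There is a clopen set $Y$, containing no end with finite orbit, that meets the orbit of each end absorbed by exactly one maximal end.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorem 1.4]{MR}, a finite type subsurface partitions $E$, apart from its own punctures, into finitely many clopen sets of two kinds. Each set $A$ of the first kind is self-similar, hence a stable neighborhood of a maximal end $x_A$. Each set $P$ of the second kind contains no maximal end and embeds in some $A$. With \cite[Proposition 4.7]{MR}, this gives (a).

The same theorem says that any neighborhood $V$ of $x_A$ in $\Sigma$ has an image $f(V)$ containing the complementary region with end set $A$. Let $Y$ be the union of the sets $P$ and of those punctures of the subsurface that have infinite orbit. Suppose $y$ is absorbed by $x_A$ and by no other maximal end. Choose $V$ so that $y$ is not an end of $V$. Then $f(y)\notin A$. Nor does $f(y)$ lie in another set $A'$, since $x_{A'}$ would then absorb it. So $f(y)\in Y$.
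\end{proof}

\subsection{Existence of escorts}

\begin{proposition}\label{prop:escort}
If $\Sigma$ is tame and $G$ is CB generated but not CB, then $\Sigma$ has an escort set.
\end{proposition}

\begin{proof}
Call a \emph{site} either a single end with finite orbit or a Cantor orbit of maximal ends. There are finitely many sites and $G$ permutes them. Each end has a neighborhood that is absorbed by a site or is a stable neighborhood of an end with finite orbit. Refining a finite subcover, we get a clopen partition $E=\bigsqcup_s\Omega_s$, indexed by the sites, in which $s$ absorbs every point of $\Omega_s$ with infinite orbit. We have $s\subset\Omega_s$, since a maximal end can be absorbed only by its own orbit.

The subgroup $H$ preserving each $\Omega_s$ is open. So $G$ is generated by $H$ and a finite symmetric set $\calF$. Let $f\in\calF$, and let $s,s'$ be sites with $s'\ne f(s)$. Every point of the compact set $f(\Omega_s)\cap\Omega_{s'}$ is absorbed by both $f(s)$ and $s'$. By tameness, this set is covered by finitely many clopen sets, each of which embeds in $U_z$ for a stable end $z$ absorbed by both $f(s)$ and $s'$. In the same way, the set $Y$ of Proposition \ref{prop:MR} is covered by finitely many clopen sets, each embedding in $U_z$ for a stable $z$ with infinite orbit. Let $Z$ consist of one representative of each orbit of these ends $z$ and of each maximal orbit.

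Fix $y\notin GZ$. Form a graph on the set of sites absorbing $y$, joining two sites if both absorb a common vertex of $\Gamma(y)$. The group $G$ acts on this graph. Suppose that $y'\in Gy\cap\Omega_s$ and $g(y')\in\Omega_{s'}$. If $g\in H\cup\calF$, then $s'$ is equal or adjacent to $g(s)$, by the choice of $Z$. By induction on word length, $s'$ and $g(s)$ lie in the same component for every $g\in G$.

If $s$ and $s'$ are distinct sites absorbing $y$, then $\Omega_s$ and $\Omega_{s'}$ both meet $Gy$. Some $g$ exchanges a point of $Gy\cap\Omega_s$ with a point of $Gy\cap\Omega_{s'}$ and preserves every site. So the graph of sites is connected. Every vertex of $\Gamma(y)$ is maximal or adjacent to a maximal vertex, and it follows that $\Gamma(y)$ is connected.

It remains to find a vertex with infinite orbit. This is clear if a Cantor site absorbs $y$. If two sites absorb $y$, then the graph of sites has an edge, and the vertex of $\Gamma(y)$ that defines this edge has infinite orbit. Otherwise exactly one maximal end absorbs $y$. Then $Gy$ meets $Y$, and one of the ends chosen for $Y$ absorbs $y$.
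\end{proof}

\section{A highly connected poset of subsurfaces}\label{sec:poset}

In this section and the next we assume that $G$ is locally CB but not CB, and that $Z$ is an escort set. We do not assume tameness.

\subsection{Standard pieces}
A \emph{piece} is a closed, connected, noncompact subsurface $D\subset\Sigma$ with one boundary circle and genus zero or infinity. It is determined up to homeomorphism by its end space $E(D)$.

\begin{definition}
A piece $D$ is \emph{standard}, with \emph{center} $y\in E(D)$, if either
\begin{enumerate}[label=(\roman*)]
\item $y\in GZ$ and $E(D)$ is a stable neighborhood of $y$, or
\item $y\notin GZ$, every vertex of $\Gamma(y)$ absorbs $E(D)$, and $D$ is planar if $y$ is.
\end{enumerate}
If $E(D)\cong U_z$ for some $z\in Z$, we say that $D$ has \emph{type} $z$, and its \emph{label} is $z$. Otherwise $D$ is \emph{loose}, and its label is the set of $z\in Z$ that absorb $E(D)$. This is the vertex set of $\Gamma(y)$.
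\end{definition}

There are finitely many labels, and the label determines which $z\in Z$ absorb the piece. A smaller piece containing the center is again standard. The center of a nonplanar standard piece is nonplanar.

\begin{lemma}\label{lem:pieces}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Each compact set lies in a compact connected subsurface whose complementary regions are standard pieces. Any finitely many given ends can be made centers of distinct pieces.
\item If the ends of a piece of type $z$ are divided among finitely many smaller pieces, then one of these has type $z$, and $z$ absorbs the others.
\item A standard piece containing a point of $Gx$, with $x\in Z$ maximal, has type $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each end $y$ has arbitrarily small neighborhoods $W_y$ satisfying (i) or (ii). Take a finite subcover $W_{y_1},\dots,W_{y_k}$ that includes the given ends among the $y_i$. Remove from each $W_{y_i}$ small neighborhoods of the other $y_j$, and then remove the earlier sets. This gives a partition of $E$ whose $i$th part contains $y_i$ and lies in $W_{y_i}$. If the $W_y$ were small enough, the parts are the end spaces of disjoint pieces missing the given compact set.

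(b) Take the smaller piece that contains the point corresponding to $z\in U_z$.

(c) The end space embeds in $U_z$ for some $z\in Z$. Then $x\lesseq z$, so $z=x$. A clopen subset of $U_x$ that meets $Gx$ is a stable neighborhood of a point of $Gx$.
\end{proof}

We call the complementary regions of a subsurface as in (a) its \emph{pieces}. If $z\in Z$ has finite orbit, then by (c) there are always exactly $|Gz|$ pieces of type $z$.

\begin{lemma}\label{lem:K}
There is a compact connected subsurface $K$ with $\chi(K)<0$ and $\calV_K$ coarsely bounded, whose pieces are standard and not loose. Every type $z\in Z$ occurs among them, at least three times if $Gz$ is infinite.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pieces}(a), choose $K_1$ with standard pieces and $\calV_{K_1}$ coarsely bounded. We may assume that $K_1$ has at least three pieces of each type with infinite orbit, and has positive genus if $\Sigma$ does. Each loose piece of $K_1$ is absorbed by some $z\in Z$ with infinite orbit. Cut $K_1$ along disjoint arcs joining the loose pieces to pieces of such types, and call the result $K$. If no $z\in Z$ has infinite orbit, then $E$ is finite and $\Sigma$ has infinite genus. So $\chi(K)<0$ in every case.

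The group $\calV_K$ is the product of the groups supported on the pieces $D$ of $K$. Either $D$ is a piece of $K_1$, or it is homeomorphic to a piece of $K_1$ disjoint from $D$, and then a homeomorphism of $\Sigma$ exchanges the two. So each factor is conjugate into $\calV_{K_1}$, and $\calV_K$ is CB.
\end{proof}

Fix this $K$.

\begin{definition}
A compact connected subsurface $S$ with standard pieces is \emph{admissible} if its genus is at least that of $K$ and, for each $z\in Z$, it has at least as many pieces of type $z$ as $K$. Let $\calP$ be the set of isotopy classes of admissible subsurfaces, ordered by inclusion. The \emph{complexity} $\kappa(S)$ is the genus of $S$ plus its number of pieces. Let $\calP_N=\{S\in\calP:\kappa(S)\le N\}$.
\end{definition}

To compare isotopy classes we fix a complete hyperbolic metric and use representatives bounded by geodesics and horocycles. Complexity is strictly increasing on $\calP$. By Lemma \ref{lem:pieces}(b), a subsurface with standard pieces that contains an admissible one is admissible. So by Lemma \ref{lem:pieces}(a), $\calP$ is directed, hence contractible. Our goal is the following.

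\begin{proposition}\label{prop:connected}
For each $n$, the poset $\calP_N$ is $n$-connected for all large $N$.
\end{proposition}

\subsection{Connectivity tools}
For a poset or complex $X$, let $\ind X\in\{0,1,\dots,\infty\}$ be the supremum of the integers $k$ such that $X$ is $(k-2)$-connected. Thus $\ind\emptyset=0$, and joins satisfy $\ind(X*X')\ge\ind X+\ind X'$.

We use the standard link argument. Suppose a poset $X$ is built from a subposet $X_0$ by adding a sequence of antichains. The \emph{link} of an added element is the poset of comparable elements that are already present. If all links have $\ind\ge k$, then the pair $(X,X_0)$ is $(k-1)$-connected. Hence
\begin{equation}\label{eq:link}
\ind X\ge\min(\ind X_0,\,k+1),\qquad \ind X_0\ge\min(\ind X,\,k).
\end{equation}

Let $F$ be a compact connected oriented surface and $b$ a boundary circle. An \emph{enlargement} of $b$ is an isotopy class of subsurfaces $R\supset b$, other than a collar, cut off by one separating curve. We fix one of two kinds of \emph{items}.
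\begin{itemize}
\item The items are the circles in a given set $Q$ of other boundary circles. Then $\mu(R)$ is the number of these in $R$, and a \emph{tethered item} is an arc from a base point on $b$ to a circle of $Q$, together with that circle.
\item The items are handles. Then $\mu(R)$ is the genus of $R$, and a \emph{tethered item} is a pair of curves meeting once, together with an arc joining one of them to the base point.
\end{itemize}
Let $\calT(F)$ be the complex whose simplices are isotopy classes of systems of tethered items that are disjoint away from the base point. In the first case we regard the circles of $Q$ as marked points, and $\calT(F)$ is $(|Q|-2)$-connected \cite[Proposition 7.2]{HW}. In the second case it is the tethered chain complex, which is $\lfloor(\mu(F)-3)/2\rfloor$-connected by the main theorem of \cite{HV}. In both cases
\[
\ind\calT(F)\ge\mu(F)/2 .
\]
To \emph{attach items} to $R$ is to add a regular neighborhood of a nonempty system of items in the complement of $R$, tethered to the frontier of $R$.

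\begin{lemma}\label{lem:enlarge}
Let $m\le\mu(F)$ be an integer and let $\calA$ be a set of enlargements of $b$, ordered by inclusion. Suppose $\calA$ contains every enlargement with $\mu\le m$ that is obtained by attaching items to a collar of $b$ or to a member of $\calA$. Then $\ind\calA\ge m/2$.
\end{lemma}

\begin{proof}
This is Quillen's fiber argument \cite{Quillen}. We may assume $m\ge1$, and we induct on $-\chi(F)$. Let $X_0$ be the poset of simplices of $\calT(F)$ with at most $m$ vertices. It is a subdivision of the $(m-1)$-skeleton, so $\ind X_0\ge m/2$. Taking regular neighborhoods gives a poset map $f\colon X_0\to\calA$. Order $X=X_0\sqcup\calA$ by declaring $\tau<R$ when $f(\tau)\subset R$. Then $X$ deformation retracts to $\calA$.

Build $X$ from $X_0$ by adding the elements of $\calA$, the largest first. The link of $R$ is the join of $\calA_{>R}$ and the $(m-1)$-skeleton of $\calT(R)$. Induction, applied in the complement of $R$, gives $\ind\calA_{>R}\ge(m-\mu(R))/2$. The second factor has $\ind\ge\min(\mu(R)/2,m)$. So each link has $\ind\ge m/2$, and \eqref{eq:link} applies.
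\end{proof}

\subsection{Descending links}
For $T<S$ in $\calP$, write $(T,S)$ for the open interval. Let $S\in\calP$, let $B$ be a piece of $S$, and let $\calL$ be an upward closed subset of $\calP_{<S}$. If $T\in\calL\cup\{S\}$ has $B$ as a piece, let $\calA(T)$ be the set of elements of $\calL$ obtained from $T$ by removing an enlargement of $\partial B$. We identify such an element with its piece $B'\supsetneq B$.

\begin{lemma}\label{lem:onepiece}
With $T$ ranging over the elements of $\calL$ that have $B$ as a piece,
\[
\ind\calL\ \ge\ \min\Big\{\ind\calA(S),\ \min_T\big(1+\ind(T,S)+\ind\calA(T)\big)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\calL_0$ consist of the elements of $\calL$ that do not have $B$ as a piece. For $T'\in\calL_0$, let $\rho(T')$ be $S$ with the piece of $T'$ containing $B$ removed. Then $\rho(T')\ge T'$, and $\rho$ is an order-preserving retraction onto $\calA(S)$. So $\calL_0\simeq\calA(S)$.

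Add the remaining elements $T$ in order of decreasing complexity. The link of $T$ is the join of $(T,S)$ and $\{T'\in\calL_0:T'<T\}$. The same retraction shows that the second factor is homotopy equivalent to $\calA(T)$. Now use \eqref{eq:link}.
\end{proof}

\begin{lemma}\label{lem:interval}
If $S'<S$ in $\calP$ and $\delta=\kappa(S)-\kappa(S')$, then $\ind(S',S)\ge(\delta-2)/4$.
\end{lemma}

\begin{proof}
We induct on $\delta$. Let $D$ be a piece of $S'$ that is not a piece of $S$. Let $B$ be the piece of $S$ that contains a center of $D$, and let $\calL=(S',S)$. Suppose that $S'<T\le S$ and that $B$ is a piece of $T$. We claim that
\begin{equation}\label{eq:AT}
\ind\calA(T)\ge\big(\kappa(T)-\kappa(S')-2\big)/4 .
\end{equation}

Consider a region $B'$ with $B\subsetneq B'\subset D$ that is bounded by a curve in $T$. It has genus zero if $D$ is planar and infinite genus otherwise, and it contains the center. So it is a standard piece. It belongs to $\calA(T)$ unless removing it from $T$ gives $S'$.

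If $T$ and $S'$ differ outside $D$, then $D$ is the largest element of $\calA(T)$, so $\calA(T)$ is contractible. Otherwise, let $T\cap D$ have genus $g$ and have $q$ boundary circles besides $\partial B$ and $\partial D$. Then $q+g=\kappa(T)-\kappa(S')$. Apply Lemma \ref{lem:enlarge} to $T\cap D$, with the more numerous kind of item and $m=\max(q,g)-1$. This gives \eqref{eq:AT}.

For $T=S$, the bound \eqref{eq:AT} is $(\delta-2)/4$. For $T<S$, induction and \eqref{eq:AT} give
\[
1+\ind(T,S)+\ind\calA(T)\ge\delta/4 .
\]
Lemma \ref{lem:onepiece} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:connected}]
The contractible poset $\calP$ is built from $\calP_N$ by adding elements $S$ in order of increasing complexity, with links $\calP_{<S}$. By \eqref{eq:link}, it suffices to show that $\ind\calP_{<S}\to\infty$ as $\kappa(S)\to\infty$.

Fix $M$ and put $k=\kappa(K)$. If $\kappa(S)$ is large, then one of the following holds.
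\begin{itemize}
\item The genus of $S$ exceeds $M+k$. Then $\Sigma$ has infinite genus. Let $x\in Z$ be a nonplanar maximal end, and take the items to be handles.
\item More than $M+k$ pieces of $S$ have the same label. This label is not a type with finite orbit, so some maximal $x\in Z$ absorbs all pieces with this label. Take the items to be the boundary circles with this label.
\end{itemize}
Let $B$ be a piece of $S$ of type $x$; we do not count $\partial B$ as an item. Let $\calL=\calP_{<S}$.

Suppose that $T\le S$ has $B$ as a piece, and let $\delta=\kappa(S)-\kappa(T)$. The genus of $T$ is at least that of $S$ minus $\delta$, and at most $2\delta$ pieces of $S$ fail to be pieces of $T$. So $T$ has $m+k$ items, for some $m\ge M-2\delta$.

Every $B'\in\calA(T)$ has type $x$, by Lemma \ref{lem:pieces}(c). Attaching items to $B$ or to $B'$ gives another piece of type $x$. As long as $\mu\le m$, at least $k$ items remain outside this piece, so its complement in $T$ is admissible. By Lemma \ref{lem:enlarge}, $\ind\calA(T)\ge(M-2\delta)/2$.

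If $\delta\le M/4$, this is at least $M/4$. If $\delta>M/4$, then $1+\ind(T,S)\ge M/16$ by Lemma \ref{lem:interval}. So Lemma \ref{lem:onepiece} gives $\ind\calP_{<S}\ge M/16$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:action}

The stabilizers for the action of $G$ on $\calP_N$ need not be CB, so we add markings to the subsurfaces. We first show that a fixed change of marking has bounded cost, however complicated the loose pieces are.

\subsection{Frames and cores}
Let $F$ be a compact connected oriented surface whose boundary circles carry labels. A \emph{frame} of $F$ is an isotopy class of orientation-preserving embeddings $\phi\colon F\to\Sigma$ with admissible image, such that each circle bounds a piece with the same label. We call $F$ a \emph{labelled surface} if it has a frame. If $F$ has no loose circles, then $G$ is transitive on its frames, by the classification of surfaces. In particular, the frames of $K$ are the restrictions $g|_K$, and we identify them with the cosets $g\calV_K$.

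A \emph{core} of $F$ is an isotopy class of embeddings $\iota\colon K\to F$ such that $\phi\iota$ is a frame of $K$, where $\phi$ is a frame of $F$. This does not depend on $\phi$. Indeed, by Lemma \ref{lem:pieces}(b), it says that each circle of $\partial K$, with label $z$ say, cuts off a part of $F$ such that
\begin{itemize}
\item one circle of $\partial F$ in that part has label $z$,
\item the other circles of $\partial F$ in that part are absorbed by $z$, and
\item the part has genus zero if $z$ is planar.
\end{itemize}

Every labelled surface has a core. To see this, reserve as many circles of each type as $K$ has. Each remaining circle is loose or has a type with infinite orbit, so it is absorbed by the label of a reserved circle. Cut along disjoint arcs joining it to such a circle. If there are excess handles, then $\Sigma$ has infinite genus, and we attach them to a reserved circle of nonplanar type.

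\begin{proposition}\label{prop:linked}
For any two cores $\iota,\iota'$ of a labelled surface $F$, the set
\[
\big\{g^{-1}g' \;:\; g|_K=\phi\iota\ \text{ and }\ g'|_K=\phi\iota'\ \text{ for some frame $\phi$ of $F$}\big\}
\]
is coarsely bounded in $G$.
\end{proposition}

\begin{proof}
Call $\iota$ and $\iota'$ \emph{linked} if this set is CB. This is an equivalence relation. We induct on the number of loose circles of $F$. If there are none, then the set is a single double coset of $\calV_K$, which is CB.

Suppose that $F$ has a loose circle $a$, whose label is the vertex set of $\Gamma(y)$. If a maximal $x\in Z$ absorbs $z\in Z$, we may glue a pair of pants to a circle labelled $x$, and label the new circles $x$ and $z$. Every frame of $F$ extends to the larger surface, so it is enough to prove the proposition there. We may therefore assume that each $z\in Z$ with infinite orbit labels more circles of $F$ than of $K$.

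Call a circle of $\partial F$ a \emph{target} if its label is a vertex of $\Gamma(y)$. A \emph{tether} is an embedded arc from $a$ to a target. Cut $F$ along a tether $t$, and give the new circle the label of the target. Every frame of $F$ restricts to a frame of the resulting surface $F_t$, which has fewer loose circles. The cores of $F_t$ are the cores of $F$ that can be made disjoint from $t$. By induction, they all lie in one linking class of cores of $F$, which we denote by $[t]$.

Every core misses some tether, because the part of $F$ that it cuts off around $a$ contains a circle whose label absorbs $a$. So it suffices to show that $[t]=[t']$ for all tethers $t,t'$.

\medskip\noindent\emph{Case 1: $t$ and $t'$ are disjoint, their targets are distinct and have labels $z$ and $z'$, and $z$ absorbs $z'$.}
Cut along both arcs and label the new circle $z$. The number of circles labelled $z'$ drops by one, and $z'$ has infinite orbit. So frames of $F$ restrict to frames of the cut surface. A core of this surface misses both $t$ and $t'$, and $[t]=[t']$.

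\medskip\noindent\emph{Case 2: $t$ and $t'$ are disjoint.}
Every component of $F$ cut along disjoint tethers meets $a$. So $t$ and $t'$ belong to a family of disjoint tethers that reaches every target. Join two members of this family when Case 1 applies to them, in either order. It is enough to see that the resulting graph is connected.

Every vertex of $\Gamma(y)$ labels a target, so this follows from the connectivity of $\Gamma(y)$ if $\Gamma(y)$ has at least two vertices. If it has a single vertex $z$, then $z$ is maximal and has infinite orbit. So $z$ absorbs itself and labels at least two targets, and the graph is again connected.

\medskip\noindent\emph{Case 3: $t$ and $t'$ cross.}
We use surgery as in \cite{Hatcher}. Make the arcs transverse, and let $p$ be the crossing that is closest along $t$ to the target of $t$. Follow $t'$ from $a$ to $p$, and then follow $t$ to its target. After a small isotopy, this is a tether $t''$ that is disjoint from $t'$ and crosses $t$ fewer times than $t'$ does. By Case 2 and induction on the number of crossings, $[t']=[t'']=[t]$.
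\end{proof}

\subsection{The complex}
Fix $n\ge1$, and choose $N\ge\kappa(K)$ such that $\calP_N$ is $(n-1)$-connected. We replace each simplex of $\calP_N$ by a contractible complex. This is the rebuilding construction of \cite[Section 6.1]{Geo}, with choices that depend only on finite data.

A \emph{flag} is a chain $\sigma=(S_0<\dots<S_p)$ in $\calP_N$, with the labels of all the $S_i$. There are finitely many flags up to label- and orientation-preserving homeomorphism of the top surface. Choose a \emph{model} $\tau$ for each class. It is a labelled surface $F_\tau$ with a chain of labelled subsurfaces. We take $K$ to be its own model.

A \emph{marking} of $\sigma$ is a frame of $F_\tau$ that carries $\tau$ to $\sigma$. Markings of the faces of a model are defined in the same way, as embeddings into $F_\tau$. Let $\Lambda_\tau$ be the group of mapping classes of $F_\tau$ that preserve the chain and the labels, where isotopies need not fix the boundary pointwise. It acts simply transitively on the markings of $\sigma$.

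Mapping class groups of finite type have type $F_\infty$ \cite{Harer}. Up to finite index, $\Lambda_\tau$ is an extension of a product of such groups by a finitely generated abelian group \cite[Proposition 3.20]{FM}, so it also has type $F_\infty$. Let $E_\tau$ be a contractible free $\Lambda_\tau$-complex with vertex set $\Lambda_\tau$ and finitely many orbits of cells in each dimension.

We define a contractible $\Lambda_\tau$-complex $X_\tau$ by induction on $p$. For a flag $\sigma$ with model $\tau$, either in $\Sigma$ or in a model, we then put
\[
X_\sigma=\{\text{markings of }\sigma\}\times_{\Lambda_\tau}X_\tau .
\]
For $p=0$, let $X_\tau=E_\tau$. For $p>0$, let $\partial X_\tau$ be the union of the $X_\rho$ over the proper faces $\rho$ of $\tau$, glued along common faces. The group $\Lambda_\tau$ acts on it, preserving each $X_\rho$.

Since $E_\tau$ is free and each $X_\rho$ is contractible, there is an equivariant cellular map $\partial\Delta^p\times E_\tau\to\partial X_\tau$ sending $\rho\times E_\tau$ into $X_\rho$ for each proper face $\rho$. It is a homotopy equivalence, since it restricts to one over each face. Let $X_\tau$ be obtained by attaching $\Delta^p\times E_\tau$ to $\partial X_\tau$ along this map. Then $X_\tau$ is contractible.

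The $X_\sigma$, for $\sigma$ a flag in $\calP_N$, glue to a $G$-complex. They are contractible and intersect in the same pattern as the simplices of $\calP_N$, so this complex is homotopy equivalent to $\calP_N$. Let $X$ be its $n$-skeleton. Then $X$ is $(n-1)$-connected.

\begin{proposition}\label{prop:geometric}
The action of $G$ on $X$ is geometric.
\end{proposition}

\begin{proof}
The vertices of $X$ are the frames of the models with $p=0$. Let $x_0$ be the inclusion of $K$. Every cell of $X$ has the form $\phi(e)$, where $\phi$ is a marking of a flag and $e$ belongs to a fixed \emph{finite} list of cells of the complexes $X_\tau$. The cell $\phi(e)$ is fixed by $\calV_{\phi(F_\tau)}$, so its stabilizer is open. Each $e$ lies in a finite connected subcomplex of $X_\tau$, so the cells of $X$ are uniformly bounded.

For each model $F$ with $p=0$, choose a core $\iota_F$, taking $\iota_K$ to be the identity. For a frame $\phi$ of $F$, put
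\[
\pi(\phi)=\phi\iota_F\in G/\calV_K=Gx_0 .
\]
Let $\rho$ be the flag $\iota_F(K)\subset F$, which has one or two terms. The connected complex $X_\rho$ contains an edge path from the identity of $F$ to $\iota_F$. Its image under $\phi$ joins $\phi$ to $\pi(\phi)$, and its length depends only on $F$. So the action is cobounded.

Finally, consider an edge $\phi(e)$ of $X$. The endpoints of $e$ are embeddings $j\colon F\to F_\tau$ and $j'\colon F'\to F_\tau$. The map $\pi$ sends the endpoints of $\phi(e)$ to $\phi j\iota_F$ and $\phi j'\iota_{F'}$. Now $j\iota_F$ and $j'\iota_{F'}$ are cores of $F_\tau$ that depend only on $e$.

By Proposition \ref{prop:linked}, there is therefore one symmetric CB set $C\supset\calV_K$ with the following property: if $\pi$ sends two adjacent vertices to $g\calV_K$ and $g'\calV_K$, then $g^{-1}g'\in C$. Since $\pi(gx_0)=g\calV_K$, the inequality $d(x_0,gx_0)\le R$ implies $g\in C^{R}$ for each integer $R\ge1$. This set is CB.
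\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:escort} gives $(1)\Rightarrow(2)$. Propositions \ref{prop:connected} and \ref{prop:geometric} give $(2)\Rightarrow(3)$, without using tameness. The \v{S}varc--Milnor lemma gives $(3)\Rightarrow(1)$.
\end{proof}

\begin{remark}
Suppose that $G$ is locally CB and that there are only finitely many orbits of ends, all stable. Then a set of orbit representatives is an escort set and there are no loose pieces. In this case $G$ has finitely many orbits of cells in $X$. We do not claim this in general.
\end{remark}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

A connected graph is \emph{coarsely simply connected} if, for some $r$, filling in all closed edge paths of length at most $r$ makes it simply connected. This is a quasi-isometry invariant \cite{CdlH}. For the Cayley graph of a CB generating set, it says that the group is CB presented.

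The $1$-skeleton of a simply connected complex with uniformly bounded cells is coarsely simply connected, because a loop of diameter $r$ is a product of conjugates of loops of length at most $2r+1$. So groups of type $F_2$ are CB presented. We construct a surface whose mapping class group is quasi-isometric to a graph that is not coarsely simply connected.

The surface is a bi-infinite chain of blocks with end spaces $u$ and $w$. For each $k$ there is a clopen set that one copy of $w$ can give up and that $k$ copies of $u$ can take in, but fewer copies cannot. Moving this set from $w$ to the copies of $u$ gives a loop that is not a consequence of short loops.

\subsection{The blocks}
In this section a \emph{Stone space} is a compact, metrizable, totally disconnected space. We write $rU$ for the sum of $r$ copies of $U$. In a commutative monoid, $a\le b$ means that $b=a+c$ for some $c$. By Stone duality, Ketonen's theorem takes the following form.

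\begin{theorem}[Ketonen \cite{Ketonen}]\label{thm:ketonen}
Every countable commutative semigroup embeds in the semigroup of homeomorphism types of Stone spaces under disjoint union.
\end{theorem}

\begin{corollary}\label{cor:ketonen}
For every countable commutative monoid $M$ there are Stone spaces $C_a$, $a\in M$, such that $C_a+C_b\cong C_{a+b}$, and such that $C_a$ is homeomorphic to a clopen subset of $C_b$ only if $a\le b$. The space $C_a$ is nonempty for $a\neq0$.
\end{corollary}

\begin{proof}
Consider pairs $(m,I)$, with $m\in M$ and $I\subset M$ finite, added by $(m,I)+(m',I')=(m+m',I\cup I')$. Identify $(m,I)$ with $(m,I')$ if every element of the symmetric difference of $I$ and $I'$ is $\le m$. This is a congruence, and the quotient $M'$ is a countable commutative monoid that contains $M$ as the classes of the pairs $(m,\emptyset)$. The element $e_a=(0,\{a\})$ satisfies $b+e_a=b$ if and only if $a\le b$.

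Apply Theorem \ref{thm:ketonen} to $M'$. If $C_a$ is a summand of $C_b$, then $C_a+C_{e_a}\cong C_a$ gives $C_b+C_{e_a}\cong C_b$, so $a\le b$. If $C_a$ is empty, then $C_a\cong C_a+C_0\cong C_0$, so $a=0$.
\end{proof}

For $k\ge1$, take the free commutative monoid on $\eps_k,d_{k,1},d_{k,2},\dots$, and collapse to a single element $\infty_k$ all sums in which some $d_{k,i}$ occurs at least $k$ times. Call the result $M_k$. Apply Corollary \ref{cor:ketonen} to $M=\bigoplus_kM_k$, and regard all points of the spaces $C_a$ as planar ends. Put
\[
O_k=\bigsqcup_{i\ge1}C_{d_{k,i}} .
\]

The locally compact space $kO_k$ is a sum of infinitely many copies of $C_{\infty_k}$, so it is homeomorphic to a sum of infinitely many copies of itself. The Eilenberg swindle then gives
\begin{equation}\label{eq:swindle}
W+kO_k\cong kO_k\quad\text{for every clopen }W\subset O_k,\text{ compact or not.}
\end{equation}
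The idea of a space that becomes stable only after it is multiplied by $k$ is borrowed from R\o rdam's examples of $C^*$-algebras \cite{Rordam}.

\begin{lemma}\label{lem:vk}
There is a Stone space $v_k$, containing $O_k$ as an open set, whose remainder $v_k-O_k$ is nonempty and perfect. Declaring the remainder to be nonplanar, we have $W+kv_k\cong kv_k$ for every clopen $W\subset v_k$.
\end{lemma}

\begin{proof}
We construct a countable Boolean algebra $\frakB$ of clopen subsets of $O_k$, containing all compact open sets, with two properties.
\begin{enumerate}[label=(\roman*)]
\item Each noncompact member of $\frakB$ is a disjoint union of two noncompact members.
\item For each $W\in\frakB$, some homeomorphism $h_W\colon W+kO_k\to kO_k$ induces an isomorphism between the algebras that $\frakB$ determines on the two sides.
\end{enumerate}
Start with the algebra generated by the compact open sets. At each stage, choose a splitting of each new noncompact member, and choose $h_W$ for each new member $W$ by \eqref{eq:swindle}. Take the images and preimages of the sets constructed so far under all maps chosen so far, and intersect them with the summands. Adjoin these sets and the splittings to the algebra. Let $\frakB$ be the union over countably many stages.

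Let $v_k$ be the Stone space of $\frakB$. Its clopen sets are the closures of the members of $\frakB$, and such a closure meets the remainder exactly when the member is noncompact. So the remainder is perfect by (i). By (ii), each $h_W$ extends to the compactifications, and the extension preserves remainders.
\end{proof}

Let $u$ be the one-point compactification of $\bigsqcup_kv_k$. Let $w$ be the one-point compactification of a sum of infinitely many copies of each $C_{\eps_k}$. In both cases the added point is nonplanar, and we call it the \emph{tip}. The nonplanar set of $u$ is perfect, while that of $w$ is a single point.

The space $C_{\infty_k}\cong kC_{d_{k,1}}$ is a summand of $kv_k$, and $\eps_k+\infty_k=\infty_k$. So
\begin{equation}\label{eq:takein}
ku+C_{\eps_k}\cong ku,\qquad w+C_{\eps_k}\cong w .
\end{equation}
Also $C_{\eps_k}$ is a summand of $kv_k$. With Lemma \ref{lem:vk}, it follows that every clopen subset $W$ of $u$ or $w$ that misses the tip satisfies
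\begin{equation}\label{eq:eventually}
W+Nu\cong Nu\quad\text{for all large }N .
\end{equation}

Let $J$ be the monoid of homeomorphism types of planar clopen subsets of $w$, and let $\Gr(J)$ be its Grothendieck group. Each element of $J$ is a summand of some $C_c$, with $c$ a sum of generators $\eps_k$. For $r\ge0$ put
\[
H_r=\big\{[\alpha]-[\beta]\;:\;\alpha,\beta\in J,\ ru+\alpha\cong ru+\beta\big\}.
\]
These form an increasing sequence of subgroups of $\Gr(J)$.

\begin{lemma}\label{lem:obstruction}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $ru+\alpha\cong r'u+\beta$ with $\alpha,\beta\in J$, then $r=r'$.
\item If $r<k$, then $[C_{\eps_k}]\notin H_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
A planar clopen subset of $u$ is a compact subset of $\bigsqcup_kO_k$. So if $C_a$ is homeomorphic to a clopen subset of $ru+C_c$, then Corollary \ref{cor:ketonen} gives
\begin{equation}\label{eq:order}
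a\le c+rd,\quad\text{where $d$ is a finite sum of generators $d_{l,i}$ with distinct indices.}
\end{equation}
If $c$ is a sum of generators $\eps_l$ and $r<k$, then the $M_k$-coordinate of $c+rd$ is not $\infty_k$.

(a) Suppose that $r>r'$. The space $C_{\infty_r}$ is a summand of $ru$, hence of $r'u+C_c$ for some sum $c$ of generators $\eps_l$. Then \eqref{eq:order} gives $\infty_r\le c+r'd$, which is false.

(b) Suppose that $[C_{\eps_k}]=[\alpha]-[\beta]$ and $ru+\alpha\cong ru+\beta$. Then $C_{\eps_k}+\beta+\gamma\cong\alpha+\gamma$ for some $\gamma\in J$. Enlarging $\gamma$, we may assume that $\beta+\gamma\cong C_c$, with $c$ a sum of generators $\eps_l$. Hence
\[
ru+C_{c+\eps_k}\cong ru+\alpha+\gamma\cong ru+C_c .
\]
So $c+\eps_k\le c+rd$ by \eqref{eq:order}. The $M_k$-coordinate of the right side is not $\infty_k$, and $\eps_k$ occurs in it fewer times than on the left. This is a contradiction.
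\end{proof}

\subsection{A graph of curves}
Let $\Sigma$ be a bi-infinite chain of surfaces with two boundary circles each, glued along curves $c_j$, $j\in\Z$. The surface between $c_{2i}$ and $c_{2i+1}$ has end space $u_i\cong u$. The surface between $c_{2i+1}$ and $c_{2i+2}$ has end space $w_i\cong w$.

There are two further ends, $x_-$ on the left and $x_+$ on the right. The tips of the $w_i$ are the only isolated points of the set of nonplanar ends, and they accumulate exactly at $x_\pm$. So $G$ preserves $\{x_-,x_+\}$.

Let $L$ be the one-point compactification of a sum of infinitely many copies of $u$ and of $w$. Then $L+u\cong L\cong L+w$. Let $\calG$ be the graph whose vertices are the isotopy classes of curves separating $x_-$ from $x_+$ with end space $L$ on each side. Two vertices are adjacent if they have disjoint representatives that cobound a surface with end space $u$ or $w$. This is a version of Schaffer-Cohen's translatable curve graph \cite{SC}.

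\begin{lemma}\label{lem:graph}
The graph $\calG$ is connected and the action of $G$ on it is geometric.
\end{lemma}

\begin{proof}
Let $c$ be a vertex, and choose $c_j$ to its right. The end space $W$ between them is a finite sum of clopen subsets of the $u_i$ and $w_i$. Apply \eqref{eq:eventually} to each summand that misses the tip, and to the complement in $u_i$ or $w_i$ of each summand that contains it. This shows that, for large $N$, the space $W+Nu+Nw$ is a finite sum of copies of $u$ and $w$.

This space is the end space between $c$ and $c_{j+2N}$. By the classification of surfaces, that region can be cut into a chain of surfaces with end spaces $u$ and $w$. The cutting curves are vertices and form a path from $c$ to $c_{j+2N}$. So $\calG$ is connected.

By the classification of surfaces, $G$ has one orbit of vertices and two orbits of edges. The stabilizer of $c_0$ is open. Up to index two, it is the product of the groups supported on the two sides of $c_0$. Powers of the translation $c_j\mapsto c_{j+2}$ move either side off any given compact subsurface $S$, and so conjugate either factor into $\calV_S$. By Rosendal's criterion the stabilizer is CB. Since there are finitely many orbits of edges, condition (3) of Definition \ref{def:Fn} follows.
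\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Lemma \ref{lem:graph}, $G$ is CB generated and quasi-isometric to $\calG$. We show that $\calG$ is not coarsely simply connected.

Put $E_u=\bigcup_iu_i$ and $E_w=\bigcup_iw_i$. Orient an edge of $\calG$ from left to right, and let $W\subset E_u\cup E_w$ be the set of ends between its two curves. If $W\cong u$, then $W$ has no isolated nonplanar point, so $W\cap E_w$ is planar and belongs to $J$. If $W\cong w$, then $W$ misses the perfect set of nonplanar points of $E_u$, so $W\cap E_u$ belongs to $J$. Define a $1$-cochain $\theta$ on $\calG$ with values in $\Gr(J)$ by
\[
\theta=[W\cap E_w]\ \text{ if }W\cong u,\qquad\qquad \theta=-[W\cap E_u]\ \text{ if }W\cong w .
\]

\medskip\noindent\emph{On a closed path of length at most $r$, the value of $\theta$ lies in $H_r$.}
Let $W_j$ be the end sets of the edges of the path. Call an edge positive or negative according to whether it is traversed to the right or to the left. Since the path is closed, each end lies in as many positive as negative sets $W_j$. Cutting $E_u$ along all the $W_j$, we obtain
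\begin{equation}\label{eq:balance}
\sum_{\text{positive}}(W_j\cap E_u)\ \cong\ \sum_{\text{negative}}(W_j\cap E_u).
\end{equation}

Define two elements of $J$ as follows.
\begin{itemize}
\item $\alpha$ is the sum of the $W_j\cap E_w$ over positive edges of type $u$ and of the $W_j\cap E_u$ over negative edges of type $w$.
\item $\beta$ is the same sum with the words positive and negative exchanged.
\end{itemize}
The value of $\theta$ on the path is $[\alpha]-[\beta]$.

Add to both sides of \eqref{eq:balance} the sets $W_j\cap E_w$ for all edges of type $u$. The result is
\[
r_+u+\beta\cong r_-u+\alpha,
\]
where $r_\pm$ count the positive and negative edges of type $u$. By Lemma \ref{lem:obstruction}(a), $r_+=r_-\le r$. So $[\alpha]-[\beta]\in H_r$.

\medskip\noindent\emph{For each $k$, there is a closed path on which $\theta$ takes the value $[C_{\eps_k}]$.}
On the path $c_0,c_1,\dots,c_{2k}$, the cochain $\theta$ vanishes. Choose a clopen copy $C$ of $C_{\eps_k}$ in $w_0$ with $w_0-C\cong w$. By \eqref{eq:takein}, the set $u_0\cup\dots\cup u_{k-1}\cup C$ has a clopen partition into $k$ copies of $u$. Together with $w_0-C,w_1,\dots,w_{k-1}$, these partition the ends between $c_0$ and $c_{2k}$.

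Cutting that region accordingly gives a second path from $c_0$ to $c_{2k}$, on which the value of $\theta$ is $[C]$. The two paths form the required closed path.

\medskip
Now fix $r$, and fill in all closed paths of length at most $r$. The reduction of $\theta$ modulo $H_r$ is a cocycle on the resulting complex. By Lemma \ref{lem:obstruction}(b), it is nonzero on the closed path constructed for $k=r+1$. So the complex is not simply connected.
\end{proof}

\subsection{Two problems}
Theorem \ref{thm:example} separates only the first two finiteness properties.

\begin{problem}
For each $n\ge2$, is there a big mapping class group of type $F_n$ but not of type $F_{n+1}$?
\end{problem}

For $n\ge3$ we do not know whether type $F_n$ is a quasi-isometry invariant of Polish groups. The invariant notion, coarse $(n-1)$-connectedness (see \cite{CW}), calls for uniform control on the size of fillings, which our proof does not provide.

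\begin{problem}
Are the groups of type $F_\infty$ in Theorem \ref{thm:main} coarsely $n$-connected for every $n$?
\end{problem}

\end{document}
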